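\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\sign}{sign}

\title[The approximate hyperplane series property of lattice sums]
{A short proof that lattice sums preserve the approximate hyperplane series property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Banach sequence lattice with the approximate hyperplane series property. We give a short
elementary proof that the $E$-sum of nonzero Banach spaces having this property uniformly has it as
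well. This single argument yields both stability theorems of Acosta, Masty{\l}o and
Soleimani-Mourchehkhorti, for uniformly monotone lattices and for absolute sums of two spaces. It also
shows that neither uniform monotonicity nor the approximate hyperplane property is needed.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that every bounded functional on a Banach space is a norm limit of
functionals attaining their norms. Lindenstrauss \cite{Lin} took up the corresponding question for
operators. Bollob\'as \cite{Bol} observed that a functional and a point at which it nearly attains its
norm can be approximated simultaneously. The operator form of his observation was introduced by
Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}. Below, $B_X$, $S_X$ and $X^*$ stand for the closed
unit ball, the unit sphere and the dual of a real or complex Banach space $X$.

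\begin{definition}
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if each
$\eps>0$ admits an $\eta>0$ as follows. Whenever $T\colon X\to Y$ is a norm-one operator, $x\in S_X$ and
$\|Tx\|>1-\eta$, some norm-one operator $S$ with $\|S-T\|<\eps$ attains its norm at a point $u\in S_X$
with $\|u-x\|<\eps$.
\end{definition}

By \cite[Theorem 4.1]{AAGM}, the pair $(\ell_1,Y)$ has the BPBp exactly when $Y$ has the approximate
hyperplane series property (AHSp), which is recalled at the end of this section. The AHSp passes to
$c_0$- and $\ell_\infty$-sums of spaces having it uniformly \cite{ACKLM}, and to finite $\ell_p$-sums
\cite{AAG}. Acosta, Masty{\l}o and Soleimani-Mourchehkhorti proved two much more general results, by
separate arguments. The first is that an absolute sum of two spaces has the AHSp if and only if both
summands do \cite[Theorem 2.6]{AMS}. The second is that an $E$-sum has the AHSp if the lattice $E$ is
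uniformly monotone and has the AHSp, and the summands have uniformly a stronger property, the AHp
\cite[Theorem 2.10]{AMS}. Acosta and Soleimani-Mourchehkhorti later extended the sufficiency part of
the first result to finitely many summands, by an induction that distinguishes two cases according to
the size of the coordinates of a functional \cite[Theorem 3.3]{AS}. They also showed that the second
result fails if $E$ is not required to have the AHSp \cite[Corollary 4.7]{AS}.

Here all these stability results are obtained from Theorem \ref{main}, which asks only that $E$ have
the AHSp and that the summands have it uniformly. Its proof works directly with the definition. It
needs no description of the dual of the sum, no order continuity, and no induction on the number of
summands. As in the proof of \cite[Theorem 2.10]{AMS}, the summands are taken to be nonzero. Example
\ref{zero} shows that this convention is necessary, even under the hypotheses of that theorem.

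From \cite{AMS} we keep the plan of correcting the directions of the coordinates inside the summands
and their lengths inside $E$. The difficulty is that some directions cannot be corrected. The
ingredient which is new, as far as we know, is to mark those coordinates with a minus sign and to
apply the AHSp of $E$ to the marked and the unmarked sequences of lengths \emph{together}. The resulting
functional norms approximations of both, and this allows us to leave the bad directions essentially
as they are.

A \emph{convex series} is a series $\sum_n\alpha_n$ with nonnegative terms and sum $1$. For
$f\in S_{X^*}$ we write $F(f)=\{x\in S_X: f(x)=1\}$.

\begin{definition}[\cite{AAGM}]
\label{ahsp}
A Banach space $X$ has the \emph{AHSp} with the function $\eta_X$, where $0<\eta_X(\eps)<\eps$ for
$0<\eps<1$, if the following holds. Whenever $(x_n)\subset S_X$ and a convex series $\sum_n\alpha_n$
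satisfy $\|\sum_n\alpha_nx_n\|>1-\eta_X(\eps)$, there are $A\subset\N$, $f\in S_{X^*}$ and points
$y_n\in F(f)$, $n\in A$, such that
\[
\sum_{n\in A}\alpha_n>1-\eps \qquad\text{and}\qquad \|y_n-x_n\|<\eps\quad (n\in A).
\]
A family of spaces has the AHSp \emph{uniformly} if one function serves for all its members.
\end{definition}

For $f\in S_{X^*}$ and $y\in S_X$, the conditions $f(y)=1$ and $\rea f(y)=1$ are equivalent. Hence the
AHSp, together with its function, depends only on the underlying real space. All proofs may therefore
be written for real scalars.

\section{The main results}

Let $I$ be $\N$ or a finite set. A \emph{Banach sequence lattice} on $I$ is a Banach space
$E\subset\R^I$ that contains the unit vectors $e_k$ and is solid: if $v\in E$ and $|u|\le|v|$
coordinatewise, then $u\in E$ and $\|u\|\le\|v\|$. Given Banach spaces $X_k$ $(k\in I)$, the space
\[
Z=\Bigl(\bigoplus_{k\in I}X_k\Bigr)_E
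\]
consists of those $z\in\prod_kX_k$ whose \emph{modulus} $|z|=(\|z(k)\|)_{k\in I}$ belongs to $E$. The
norm of $z$ is the norm of $|z|$ in $E$. Coordinate maps are continuous, so convergent series in $E$
and $Z$ can be summed coordinatewise.

We first restate the AHSp as an inequality that holds for arbitrary weights.

\begin{lemma}
\label{weights}
Let $X\ne\{0\}$ have the AHSp, let $0<t<1$ and put $\eta=\eta_X(t)$. Let $(x_n)\subset S_X$, and let
$\beta_n\ge0$ have a finite sum $\beta$. Then there are $A\subset\N$, $f\in S_{X^*}$ and
$(y_n)_{n\in\N}\subset F(f)$ such that $\|y_n-x_n\|<t$ for $n\in A$ and
\begin{equation}
\label{eq-weights}
\Bigl\|\sum_n\beta_nx_n\Bigr\|\le(1-\eta+t\eta)\beta+\eta\sum_{n\in A}\beta_n .
\end{equation}
\end{lemma}

\begin{proof}
If the left side is at most $(1-\eta)\beta$, take $A=\varnothing$ and any norm-attaining
$f\in S_{X^*}$. Otherwise $\beta>0$, and Definition \ref{ahsp} applied to the weights $\beta_n/\beta$
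gives $A$, $f$ and $(y_n)_{n\in A}$ with $\sum_{n\in A}\beta_n>(1-t)\beta$. The right side of
\eqref{eq-weights} then exceeds $\beta$, so the inequality holds. For $n\notin A$, let $y_n$ be any
point of $F(f)$.
\end{proof}

\begin{theorem}
\label{main}
Let $E$ be a Banach sequence lattice with the AHSp, and let $X_k$ $(k\in I)$ be nonzero Banach spaces
having the AHSp with a common function $\eta_X$. Then $Z=(\bigoplus_{k}X_k)_E$ has the AHSp. For
$0<\eps<1/6$ one can take
\[
\eta_Z(6\eps)=t\,\eta_X(t),\qquad\text{where } t=\tfrac12\eta_E(\eps).
\]
\end{theorem}

\begin{proof}
Put $\eta=\eta_X(t)$ and note that $t<\eps$. Let $(z_n)\subset S_Z$, let $\sum_n\alpha_n$ be a convex
series, and suppose that $z=\sum_n\alpha_nz_n$ satisfies $\|z\|>1-t\eta$. Write
\[
z_n(k)=s_n(k)x_n(k),\qquad\text{with } s_n=|z_n|\in S_E \text{ and } x_n(k)\in S_{X_k}.
\]

\emph{Step 1: the directions.} For each $k$, apply Lemma \ref{weights} to the vectors $x_n(k)$ and the
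weights $\alpha_ns_n(k)$. This gives $A_k\subset\N$, $f_k\in S_{X_k^*}$ and $y_n(k)\in F(f_k)$, with
$\|y_n(k)-x_n(k)\|<t$ for $n\in A_k$. Define $s_n'\in S_E$ by
\[
s_n'(k)=\begin{cases}\phantom{-}s_n(k)&\text{if } n\in A_k,\\ -s_n(k)&\text{if } n\notin A_k,\end{cases}
\qquad\text{and put}\qquad
g=\sum_n\Bigl(\frac{\alpha_n}2\,s_n+\frac{\alpha_n}2\,s_n'\Bigr).
\]
Since $g(k)=\sum_{n\in A_k}\alpha_ns_n(k)$, the inequalities \eqref{eq-weights} say that
\[
|z|\le(1-\eta+t\eta)\sum_n\alpha_ns_n+\eta g .
\]
Taking norms gives $1-t\eta<1-\eta+t\eta+\eta\|g\|$, that is, $\|g\|>1-2t=1-\eta_E(\eps)$.

\emph{Step 2: the lengths.} Apply the AHSp of $E$ to the sequence $s_1,s_1',s_2,s_2',\dots$ with the
weights that define $g$. We obtain a functional $b\in S_{E^*}$, after discarding terms of total weight
less than $\eps$. Let $A$ be the set of those $n$ for which neither $s_n$ nor $s_n'$ is discarded. Then
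$\sum_{n\in A}\alpha_n>1-2\eps$, and for $n\in A$ there are
\[
r_n,r_n'\in F(b)\qquad\text{with}\qquad \|r_n-s_n\|<\eps,\quad\|r_n'-s_n'\|<\eps .
\]
Define $T\colon Z\to E$ by $Tv=(f_k(v(k)))_{k\in I}$. Then $\|T\|\le1$, so $\|b\circ T\|\le1$. It
remains to find, for each $n\in A$, a point $v\in B_Z$ with $b(Tv)=1$ and $\|v-z_n\|<6\eps$.

\emph{Step 3: the new vectors.} Fix $n\in A$ and write $r=r_n$, $r'=r_n'$. Let $q$ be the part of $r$
that is cancelled by $r'$, namely
\[
q(k)=\begin{cases}\sign(r(k))\min\{|r(k)|,|r'(k)|\}&\text{if } r(k)r'(k)<0,\\ 0&\text{otherwise.}\end{cases}
\]
Put $p=r-q$ and $p'=r'+q$. In each coordinate we have
\begin{equation}
\label{split}
|p|+|q|=|r|,\qquad |p'|+|q|=|r'|,\qquad |p|\le|r+r'| .
\end{equation}
Define
\[
v(k)=p(k)\,y_n(k)+q(k)\,x_n(k)\qquad(k\in I).
\]
By \eqref{split}, $|v|\le|r|$, so $v\in B_Z$. Next, $Tv=p+\theta q$, where
$\theta(k)=f_k(x_n(k))\in[-1,1]$. Hence
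\[
|r+r'-Tv|=|p'-\theta q|\le|r'| .
\]
Thus $Tv$ and $r+r'-Tv$ both lie in $B_E$, while $b$ takes the value $2$ on their sum. This forces
$b(Tv)=1$.

Finally,
\[
v(k)-z_n(k)=p(k)\bigl(y_n(k)-x_n(k)\bigr)+\bigl(r(k)-s_n(k)\bigr)x_n(k).
\]
If $n\in A_k$, the first term has norm at most $t|r(k)|$. If $n\notin A_k$, it has norm at most
$2|r(k)+r'(k)|$ by \eqref{split}, and in this case $s_n(k)+s_n'(k)=0$. Therefore
\[
|v-z_n|\le t|r|+3|r-s_n|+2|r'-s_n'|,
\]
and so $\|v-z_n\|<t+5\eps<6\eps$.
\end{proof}

To recover the theorems of \cite{AMS}, we need only check that their hypotheses imply ours. A norm on
$\R^N$ is \emph{absolute} if it is invariant under changes of sign of the coordinates. Such a norm is
solid, because $|u|\le|v|$ makes $u$ a convex combination of sign changes of $v$. A lattice $E$ is
\emph{uniformly monotone} if for each $\eps>0$ there is $\delta>0$ such that $u,v\ge0$, $\|u\|=1$ and
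$\|u+v\|\le1+\delta$ together imply $\|v\|\le\eps$.

\begin{definition}[{\cite[Definition 2.1]{CKLM}}]
A Banach space $X$ has the \emph{approximate hyperplane property} (AHp) with the function
$\delta\colon(0,1)\to(0,1)$ if there is a $1$-norming set $C\subset S_{X^*}$ as follows. For each
$\eps\in(0,1)$ and $f\in C$ there is $h\in S_{X^*}$ such that every $x\in S_X$ with
$\rea f(x)>1-\delta(\eps)$ is at distance less than $\eps$ from $F(h)$. A family has the AHp
\emph{uniformly} if one function $\delta$ serves for all its members.
\end{definition}

Multiplying $f$ and $h$ by the same unimodular scalar, we may assume that $C$ is closed under such
multiplications. Then $\|x\|=\sup_{f\in C}\rea f(x)$ for all $x$. The next two facts are known, see
\cite[Proposition 2.2]{CKLM} and \cite[Proposition 3.5]{AAGM}. We include their short proofs.

\begin{lemma}
\label{known}
\textup{(a)} A space having the AHp with the function $\delta$ has the AHSp with the function
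$\eps\mapsto\eps\delta(\eps)$.

\textup{(b)} Every finite-dimensional space has the AHSp.
\end{lemma}

\begin{proof}
Suppose that $(x_n)\subset S_X$, $f\in S_{X^*}$ and $f(\sum_n\alpha_nx_n)>1-\eps\delta$ for a convex
series $\sum_n\alpha_n$ and a number $\delta>0$. Then $A=\{n: f(x_n)>1-\delta\}$ satisfies
$\sum_{n\in A}\alpha_n>1-\eps$, because
\[
\delta\sum_{n\notin A}\alpha_n\le\sum_n\alpha_n\bigl(1-f(x_n)\bigr)<\eps\delta .
\]
Choosing $f$ in $C$ and $\delta=\delta(\eps)$ proves (a).

If (b) fails for some $\eps$, there are convex series of unit vectors which violate the conclusion of
Definition \ref{ahsp} and whose sums $u_j$ satisfy $\|u_j\|\to1$. We may assume that $u_j\to u$. Choose
$f\in S_{X^*}$ with $f(u)=1$. By compactness there is $\delta>0$ such that every $x\in S_X$ with
$f(x)>1-\delta$ is at distance less than $\eps$ from $F(f)$. For large $j$ we have
$f(u_j)>1-\eps\delta$, and the first paragraph gives a contradiction.
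\end{proof}

\begin{corollary}
\label{cor}
Let $X_k$ $(k\in I)$ be nonzero Banach spaces and $Z=(\bigoplus_kX_k)_E$. In each of the following
cases $Z$ has the AHSp, and so $(\ell_1,Z)$ has the BPBp.
\begin{itemize}
\item[(a)] \textup{(\cite[Theorem 2.10]{AMS})} $E$ is a uniformly monotone Banach sequence lattice with
the AHSp, and the spaces $X_k$ have the AHp uniformly.
\item[(b)] \textup{(\cite[Theorem 2.6]{AMS} for $N=2$, \cite[Theorem 3.3]{AS} in general)} $E$ is
$\R^N$ with an absolute norm, and $X_1,\dots,X_N$ have the AHSp.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), the spaces $X_k$ have the AHSp uniformly by Lemma \ref{known}(a). In case (b), $E$ has the
AHSp by Lemma \ref{known}(b), and the minimum of the $N$ given functions serves for every $X_k$. So
Theorem \ref{main} applies in both cases. The last assertion is \cite[Theorem 4.1]{AAGM}.
\end{proof}

The hypothesis on the summands in Theorem \ref{main} is also necessary. For two summands this is the
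remaining half of \cite[Theorem 2.6]{AMS}, found independently in \cite{Ga}. For order continuous $E$
it is \cite[Proposition 2.12]{AMS}. We follow the argument given there, but avoid the use of duality.

\begin{proposition}
\label{converse}
Let $E$ be any Banach sequence lattice. If $Z=(\bigoplus_kX_k)_E$ has the AHSp with the function
$\eta_Z$, then every $X_k$ has the AHSp with the function $\eps\mapsto\eta_Z(\eps/2)$.
\end{proposition}

\begin{proof}
The subspace $Y$ of vectors supported on $\{k\}$ is isometric to $X_k$, and the coordinate projection
$P\colon Z\to Y$ is contractive. Let $(x_n)\subset S_Y$ and a convex series satisfy
$\|\sum_n\alpha_nx_n\|>1-\eta_Z(\eps/2)$. There are $A\subset\N$ with
$\sum_{n\in A}\alpha_n>1-\eps/2$, a functional $\varphi\in S_{Z^*}$, and points $v_n\in F(\varphi)$ with
$\|v_n-x_n\|<\eps/2$ for $n\in A$.

Fix $n\in A$. Since $\|Pv_n-x_n\|<\eps/2$, the vector $y_n=Pv_n/\|Pv_n\|$ is well defined and
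$\|y_n-x_n\|<\eps$. For every $y\in S_Y$, the vector $v_n+\|Pv_n\|(y-y_n)$ has the same modulus as $v_n$,
and so has norm one. As $\varphi(v_n)=1$, it follows that $\varphi(y)\le\varphi(y_n)$. Thus
$\varphi|_Y$ attains its norm at $y_n$. It is nonzero because $\varphi(x_n)>1/2$, and its normalization
is the required functional.
\end{proof}

We close with a comment on zero summands. They can be removed by replacing $E$ with the sublattice of
sequences supported on $\{k: X_k\ne\{0\}\}$. Theorem \ref{main} then applies as soon as this sublattice
has the AHSp. That is automatic when the sublattice is finite-dimensional, so zero summands may be
allowed in Corollary \ref{cor}(b). The following example, which plays no part in the proofs above, shows
that they cannot be allowed in Corollary \ref{cor}(a).

\begin{example}
\label{zero}
For $j\in\N$, let $E_j$ be $\R^3$ with the norm
\[
N_j(u)=\|u\|_1+\max\bigl\{j^{-2}\|(u_1,u_2)\|_2,\ j^{-1}|u_3|\bigr\},
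\]
so that $\|u\|_1\le N_j(u)\le(1+1/j)\|u\|_1$. Regard $E=(\bigoplus_jE_j)_{\ell_1}$ as a Banach sequence
lattice by enumerating its coordinates. It is uniformly monotone, since
$\|u+v\|\ge\|u\|+\|v\|/2$ for $u,v\ge0$.

We claim that the spaces $E_j$ have the AHSp uniformly. Let $0<\eps<1/6$,
$\eta=\eta_{\ell_1^3}(\eps)$ and $j>4/\eta$. Suppose that $(u_n)\subset S_{E_j}$ and a convex series
satisfy $N_j(\sum_n\alpha_nu_n)>1-\eta/2$. Normalizing $u_n$ in $\ell_1^3$ moves it by at most $1/j$ in
that norm, so the normalized series has $\ell_1$-norm greater than $1-\eta/2-2/j>1-\eta$. Hence, for $n$
in a set of weight greater than $1-\eps$, there are $w_n\in S_{\ell_1^3}$, normed by a single
functional, with $\|w_n-u_n\|_1<\eps+1/j$. These vectors lie in one orthant, and by symmetry we may
assume that $w_n\ge0$. The functional $\psi(u)=u_1+u_2+(1+1/j)u_3$ satisfies $\psi\le N_j$, with
equality at each $w_n+e_3/j$. Also
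\[
N_j(w_n+e_3/j-u_n)<2(\eps+2/j)<3\eps .
\]
After normalization in $E_j$, the vectors $w_n+e_3/j$ thus lie in $F(\psi)$ and within $6\eps$ of
$u_n$. Lemma \ref{known}(b) takes care of the finitely many $j\le4/\eta$, which proves the claim. Since
$\ell_1$ has the AHSp \cite[Proposition 3.6]{AAGM}, Theorem \ref{main} shows that $E$ has it too.

Now take as summands $\R$ at the first two coordinates of each $E_j$ and $\{0\}$ at the third. Their
$E$-sum is $(\bigoplus_jG_j)_{\ell_1}$, where $G_j$ is $\R^2$ with the norm
$\|\cdot\|_1+j^{-2}\|\cdot\|_2$. This norm is strictly convex, so each set $F(f)$ in $G_j$ is a single
point. The normalized vectors $e_1$ and $e_2$ of $G_j$ are at distance at least $1$ from each other,
while the norm of their average tends to $1$ as $j\to\infty$. Taking $\eps=\alpha_1=\alpha_2=1/2$ in
Definition \ref{ahsp}, we see that the spaces $G_j$ do not have the AHSp uniformly. By Proposition
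\ref{converse}, their $\ell_1$-sum fails the AHSp.
\end{example}

\end{document}
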